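\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{Distributed Attribute-Based Private Access Control: Asymptotic Capacity and Near-Optimal Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In distributed attribute-based private access control (DAPAC), each of $N$ servers verifies one attribute of a user, and each attribute takes one of $K$ values. The user must obtain the message that matches its attributes and nothing else, while no server learns more than the attribute it verifies. The capacity $C(N,K)$ has been open since the problem was posed, and the best known rate is $\frac{1}{2K}$. We prove that $2K-1-\frac{3}{N}<\frac{1}{C(N,K)}\le 2K-1$ for all $N\ge3$ and $K\ge2$. Hence, the capacity tends to $\frac{1}{2K-1}$ as the number of attributes grows. The scheme arranges the servers on a cycle, so that interference cancels between neighbors and the desired symbols form an invertible system. The converse telescopes interference bounds for opposite orderings of the servers. We also show that $C(2,K)=\frac{1}{K+1}$ and $C(3,2)=\frac{6}{17}$. When each attribute vector gives access to $M$ messages, we determine the capacity to within $\frac1M$ for arbitrary alphabet sizes. For the variant with a central server, we improve the best known rate and show that the asymptotic capacity is $\frac1K$.
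\end{abstract}

\section{Introduction}

Access to a record often depends on several attributes of the person who requests it, such as an income bracket and a medical diagnosis. A single authority that checks all of the attributes learns the person's entire profile. It is therefore attractive to assign each attribute to a different authority. Attribute-based encryption \cite{SW} and its multi-authority form \cite{Chase} address such tasks under computational assumptions.

Jafarpisheh, Mirmohseni and Maddah-Ali \cite{JMM} gave an information-theoretic formulation, called distributed attribute-based private access control (DAPAC). There are $N$ non-colluding servers and $K^N$ messages, one for each attribute vector. Server $n$ verifies the $n$th attribute, and its answer may involve only the messages that match this attribute. The user must decode its own message, learn nothing about the others, and hide the remaining attributes from each server. The capacity is the largest number of decoded symbols per downloaded symbol. Reference \cite{JMM} achieves the rate $\frac1{2K}$ by running the two-server retrieval protocol of \cite{Chor} between every pair of servers, and leaves the capacity open.

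Meel and Ulukus \cite{MU1,MU2} introduced a heterogeneous version, HetDAPAC, in which a central server handles the non-sensitive attributes. They achieve the rate $\frac1{K+1}$ in that model and study how to balance the server loads. To our knowledge, $\frac{1}{2K}$ has remained the best rate for DAPAC, and no nontrivial converse has been given for either model.

DAPAC is related to private information retrieval (PIR) and symmetric PIR, whose capacities are known for replicated servers \cite{SJ,SJsym}. It is also related to PIR on graphs \cite{SGT}, and particularly to local PIR \cite{MNU}, where a demand is hidden only from the servers that store it. These results do not determine the DAPAC capacity. In DAPAC, the desired message is the only one that all $N$ servers can access, and every other nonempty set of servers shares interfering messages of its own.

In this paper, we determine the capacity to within a factor $1+\frac{2}{NK}$ for all $N\geq 3$ and $K\geq 2$. This gives its exact limit $\frac{1}{2K-1}$ as $N\to\infty$. We find the capacity exactly for two servers, and for $(N,K)=(3,2)$, which is the running example of \cite{JMM,MU1,MU2}. We also obtain asymptotically tight results for HetDAPAC and for systems with many messages per attribute vector. The exact value of $C(N,K)$ at the remaining finite parameters is not determined here.

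Our main scheme rests on two observations. First, if a server uses the same coefficients in the sums that it forms for different partners, these sums have a common total, and one symbol per additional partner need not be sent. Second, the saving can be kept around a whole cycle of servers. No undesired message is accessible to the entire cycle, so rescaling one link preserves interference cancellation while making the desired equations independent. The underlying algebraic fact is the independence of unbalanced cycles in gain graphs \cite{Zas}. Our converse starts from the interference bounds of \cite{SJ}, applied to blocks of messages as in \cite{BU} and to an ordering of the servers as in \cite{SGT}. The new ingredient is a family of staircase-shaped message sets, for which the bounds given by an ordering and by its reverse telescope.

\section{Problem Formulation}

We write $[a]=\{1,\dots,a\}$, with $[0]=\emptyset$, and measure entropy in $q$-ary units. There are $N\ge2$ servers, and attribute $n$ takes values in $[K_n]$. The elements of $\cV=\prod_{n}[K_n]$ are called policies. Each policy $u$ has $M$ messages $W_{u,1},\dots,W_{u,M}$. All messages are independent and uniform on $\F_q^L$. We write $W_u$ for the messages of policy $u$, and $W_{\cM}$ for those of a set of policies $\cM$. The servers share randomness $S$, and the user has private randomness $\omega$. The messages, $S$ and $\omega$ are independent.

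A user with attribute vector $v\in\cV$ wants the message $W_{v,\theta}$ for some $\theta\in[M]$. Server $n$ verifies $v_n$ and receives a query $Q_n$, which is a function of $(v,\theta,\omega)$. A policy $u$ is \emph{accessible} to server $n$ if $u_n=v_n$. The answer $A_n$ is a function of $v_n$, $Q_n$, $S$ and the accessible messages. For every demand $(v,\theta)$ we require:
\begin{align}
\text{reliability:}\quad & H(W_{v,\theta}\mid A_{1:N},\omega)=0, \\
\text{privacy:}\quad & \text{the distribution of $Q_n$ depends on $(v,\theta)$ only through $v_n$}, \\
\text{secrecy:}\quad & I\big((W_{u,i})_{(u,i)\ne(v,\theta)};A_{1:N},\omega\big)=0 .
\end{align}
As in the secrecy analyses of \cite{JMM,MU1,MU2}, the user is curious but forms its queries as prescribed.

The download cost $D$ is the maximum of $\sum_n H(A_n)$ over all demands. The capacity $C$ is the supremum of $L/D$ over all schemes, message lengths and fields. Our schemes have answers of fixed length and work over $\F_4$, so they also apply to binary messages. Our converses hold even for the smaller cost $\sum_n H(A_n\mid Q_n)$, averaged over the demands.

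The DAPAC problem of \cite{JMM} is the case $M=1$, $K_1=\dots=K_N=K\geq 2$. We denote its capacity by $C(N,K)$. In HetDAPAC \cite{MU1,MU2}, the non-sensitive attributes are announced to all servers. Once they are fixed, the central server can access every remaining message and must learn nothing further. HetDAPAC with $N-1$ dedicated servers is therefore the case $M=1$, $K_1=1$, $K_2=\dots=K_N=K\geq 2$. We denote its capacity by $C_{\rm het}(N,K)$.

\section{Main Results and Discussions}

We begin with the problem posed in \cite{JMM}.

\begin{theorem}\label{thm1}
For all $N\ge3$ and $K\ge2$,
\begin{align}
2K-1-\frac{3K-2}{NK+2}\;\le\;\frac{1}{C(N,K)}\;\le\;2K-1 . \label{eq:main}
\end{align}
\end{theorem}

The scheme is presented in Section~\ref{sec:cycle} and the converse in Section~\ref{sec:conv1}. The gap in \eqref{eq:main} is less than $3/N$. The scheme improves on the rate $\frac1{2K}$ for every $N\geq 3$ and $K\geq 2$. It splits a message into $N$ symbols, compared with $\binom N2$ in \cite{JMM}.

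\begin{corollary}
For all $N\ge3$ and $K\ge2$, we have $1\le(2K-1)\,C(N,K)<1+\frac{2}{NK}$. In particular,
\begin{align}
\lim_{N\to\infty}C(N,K)=\frac1{2K-1}\quad\text{for every $K\ge2$},
\end{align}
and $2K\,C(N,K)\to1$ as $K\to\infty$, uniformly in $N\ge3$.
\end{corollary}

\begin{proof}
The left side of \eqref{eq:main} equals $\left(2K-1+\frac1N\right)\big/\left(1+\frac2{NK}\right)$.
\end{proof}

The smallest systems can be solved exactly.

\begin{theorem}\label{thm2}
For every $K\ge2$, $C(2,K)=\frac1{K+1}$. Moreover, $C(3,2)=\frac{6}{17}$.
\end{theorem}

The schemes are in Section~\ref{sec:small} and the converse is in Section~\ref{sec:conv2}. Thus, for large $K$, a third attribute nearly doubles the optimal download cost, while further attributes change it by less than one message. Since $\frac6{17}>\frac13$, the gap in \eqref{eq:main} cannot be removed for all finite parameters.

When each policy has many messages, we obtain the limiting capacity for every number of servers and all alphabet sizes.

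\begin{theorem}\label{thm3}
Let $1\le K_1\le\dots\le K_N$, let $\mu$ be the number of indices $n\ge2$ with $K_n=K_2$, and put
\begin{align}
\Delta=K_1+K_2-1+\frac1\mu .
\end{align}
For every $M\geq 1$,
\begin{align}
\frac1\Delta\le C\le\frac1\Delta+\frac1M .
\end{align}
\end{theorem}

The scheme is in Section~\ref{sec:star} and the converse is in Section~\ref{sec:conv3}. For equal alphabets, $\Delta=2K-1+\frac1{N-1}$. At $K=1$, the limit $1/\Delta=1-\frac1N$ is the capacity of symmetric PIR \cite{SJsym}.

\begin{theorem}\label{thm4}
For all $N\ge3$ and $K\ge2$,
\begin{align}
K\le\frac1{C_{\rm het}(N,K)}\le K+\frac1{N-1}.
\end{align}
Hence, $C_{\rm het}(N,K)\to\frac1K$ as $N\to\infty$.
\end{theorem}

Achievability is the case $K_1=1$, $\mu=N-1$ of Theorem~\ref{thm3}. It strictly improves the rate $\frac1{K+1}$ of \cite{MU1,MU2}. The converse is in Section~\ref{sec:conv4}.

\section{Achievability Proof for the DAPAC Problem}\label{sec:cycle}

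In this section, $M=1$ and all alphabets have size $K$.

\subsection{Motivating Example: $N=3$ Servers, $K=2$ Values}

Let $q=3$, $L=3$ and $v=111$. Each server reduces each of its four accessible messages to one symbol, using coefficients supplied by the user. Denote the symbol of $W_{111}$ at server $n$ by $x_n$. The user aligns the coefficients so that
\begin{itemize}
\item $W_{112}$ gives the same symbol $a$ at servers 1 and 2,
\item $W_{211}$ gives the same symbol $b$ at servers 2 and 3,
\item $W_{121}$ gives $c$ at server 1 and $-c$ at server 3.
\end{itemize}
The fourth message at server $n$ gives a symbol $o_n$.

The four symbols at a server form a $2\times2$ array, indexed by the two attributes that the server does not know. Each server sends the row and column sums of its array. These have a common total, so three symbols suffice. Table~\ref{tab} lists them, without the masks that provide secrecy.

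\begin{table}[h]
\centering
\caption{Unmasked answers for $N=3$, $K=2$, $v=111$.}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
Server 1 & Server 2 & Server 3\\ \hline
$x_1+a$ & $x_2+b$ & $x_3-c$\\
$c+o_1$ & $a+o_2$ & $b+o_3$\\
$x_1+c$ & $x_2+a$ & $x_3+b$\\ \hline
\end{tabular}
\end{table}

The user obtains $x_1-x_2$, $x_2-x_3$ and $x_3+x_1$. The sign change on $c$ makes these three equations independent. The rate is $\frac39=\frac13$, compared with $\frac14$ in \cite{JMM}.

\subsection{General Achievable Scheme}

Let $N\ge3$, $q\ge3$ and $L=N$. Server indices are cyclic. Fix $\gamma\in\F_q\setminus\{0,1\}$, and put $\gamma_n=1$ for $n<N$ and $\gamma_N=\gamma$.

\begin{enumerate}
\item \emph{Common randomness:} The servers share $K\times K$ matrices $Z_1,\dots,Z_N$, drawn uniformly from the linear space defined by
\begin{align}
\sum_{k}Z_n(a,k)=\gamma_{n-1}^{-1}\sum_k Z_{n-1}(k,a),\qquad n\in[N],\ a\in[K]. \label{eq:mask}
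\end{align}

\item \emph{Desired coefficients:} The user draws a uniformly random invertible $N\times N$ matrix $G$ and lets $\bc_n(v)$ be its $n$th row.

\item \emph{Undesired coefficients:} For each $u\ne v$, the user independently draws a uniform nonzero vector $\bc(u)\in\F_q^N$. Let $m(u)$ be the first coordinate at which $u$ differs from $v$. The user sets $\bc_n(u)=\bc(u)$ for $n<m(u)$, and $\bc_n(u)=\gamma\,\bc(u)$ for $n>m(u)$.

\item \emph{Queries:} Server $n$ receives $\bc_n(u)$ for each accessible policy $u$.

\item \emph{Answers:} For $k\in[K]$, server $n$ computes
\begin{align}
R_n(k)&=\sum_{u:\,u_n=v_n,\ u_{n+1}=k}\langle \bc_n(u),W_u\rangle+Z_n(v_n,k),\\
\Lambda_n(k)&=\sum_{u:\,u_n=v_n,\ u_{n-1}=k}\langle \bc_n(u),W_u\rangle+\gamma_{n-1}^{-1}Z_{n-1}(k,v_n).
\end{align}
By \eqref{eq:mask}, $\sum_kR_n(k)=\sum_k\Lambda_n(k)$. The server sends all of these symbols except $\Lambda_n(K)$, which the user can infer.
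\end{enumerate}

\subsection{Decodability, Privacy, Secrecy, and the Achievable Rate}\label{sec:verify}

\emph{Decodability.} For each $n$, the user computes
\begin{align}
Y_n=R_n(v_{n+1})-\gamma_n\Lambda_{n+1}(v_n). \label{eq:Y}
\end{align}
The masks cancel. Both terms sum over the policies accessible to both $n$ and $n+1$. Let $u\ne v$ be such a policy, so that $m(u)\notin\{n,n+1\}$. If $n<N$, then $n$ and $n+1$ lie on the same side of $m(u)$, and $\bc_n(u)=\bc_{n+1}(u)$. If $n=N$, then $1<m(u)<N$, and $\bc_N(u)=\gamma\,\bc_1(u)$. In both cases $W_u$ cancels. With $x=GW_v$, we get
\begin{align}
Y_n=x_n-x_{n+1}\quad(n<N),\qquad Y_N=x_N-\gamma x_1 .
\end{align}
Since $\sum_nY_n=(1-\gamma)x_1$ and $\gamma\ne1$, the user finds $x_1$, then all of $x$, and then $W_v=G^{-1}x$.

\emph{Privacy.} A row of $G$ is uniform on the nonzero vectors, and so are $\bc(u)$ and $\gamma\,\bc(u)$. Thus, for every $v$, server $n$ sees independent uniform nonzero vectors, one for each accessible policy.

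\emph{Secrecy.} All of our schemes use the following \emph{masking principle}. Suppose that, given $\omega$, the answers are the sum of a function of the messages and an independent mask that is uniform on the kernel of a linear map $\Psi$. Suppose also that $\Psi(A_{1:N})$ depends on the messages only through the desired one. Then, given $\omega$ and the messages, the answers are uniform on a coset of $\ker\Psi$ that is determined by $\omega$ and the desired message. Hence, secrecy holds.

Here, the answer space consists of the tuples $(r_n,l_n)_{n\in[N]}$ with $r_n,l_n\in\F_q^K$ and $\sum_kr_n(k)=\sum_kl_n(k)=:t_n$. The map $\Psi$ is given by \eqref{eq:Y}. The mask is a linear image of $(Z_1,\dots,Z_N)$ and lies in $\ker\Psi$. It remains to show that every element of $\ker\Psi$ occurs as a mask.

Take such an element, and put $z_n=r_n(v_{n+1})=\gamma_nl_{n+1}(v_n)$. Since $K\geq 2$, we can choose $\alpha_n\in\F_q^K$ with $\alpha_n(v_n)=t_n$ and $\sum_a\alpha_n(a)=0$. Let row $v_n$ of $Z_n$ be $r_n$, and let column $v_{n+1}$ be $\gamma_nl_{n+1}$. These agree at their common entry $z_n$.

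We want $Z_n$ to have row sums $\alpha_n$ and column sums $\gamma_n\alpha_{n+1}$. The row and column already filled have the correct sums. For the remaining $(K-1)\times(K-1)$ block, the required row sums and the required column sums both add up to $z_n-t_n-\gamma_nt_{n+1}$. The block can therefore be filled. The resulting matrices satisfy \eqref{eq:mask} and produce the given mask.

\emph{Rate.} The user downloads $N(2K-1)$ symbols and decodes $N$. This proves the achievability part of Theorem~\ref{thm1}.

\subsection{Optimal Schemes for the Smallest Systems}\label{sec:small}

\subsubsection{$N=2$ Servers, $K$ Values}

We add a key to the bipartite scheme of \cite{MNU}. The servers share independent uniform vectors $Z_1,\dots,Z_K\in\F_q^L$. Server 1 sends $W_{(v_1,k)}+Z_k$ for every $k$, and server 2 sends $Z_{v_2}$. No queries are needed. The user decodes $W_v$, and the other messages remain one-time padded. The rate is $\frac1{K+1}$.

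\subsubsection{$N=3$ Servers, $K=2$ Values}

This scheme uses single symbols and sums of two symbols as in \cite{SJ}, with masks selected by the user as in \cite{MU3}. Let $L=18$, and let the servers share a pool of $51$ independent uniform symbols. Each server is asked for $17$ items:
\begin{itemize}
\item two single symbols from each of its four accessible messages;
\item two sums for each of the four pairs of accessible policies that differ in one coordinate, where a sum contains one symbol from each of the two messages;
\item one empty sum.
\end{itemize}
The server adds to each item a pool symbol named in the query. Each accessible message occurs in six items. The user assigns distinct symbol positions to all occurrences of a message, and distinct masks to all items, with only the following exceptions.
\begin{enumerate}
\item For each ordered pair of distinct servers $(n,m)$, let $u$ agree with $v$ exactly at $n$ and $m$. Match the two singles of $W_u$ at server $n$ with the two sums of $W_v$ and $W_u$ at server $m$. Matched items use the same position of $W_u$ and the same mask.
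\item Three masks $s_1,s_2,s_3$ are shared. Server $n$ uses $s_n$ on its empty sum, and the other two on its two singles of $W_v$.
\end{enumerate}
Finally, the user applies independent uniform permutations to the positions of each message and of the pool.

At any one server, the positions used in each message are distinct, and so are the masks. After the permutations, the distribution of the query therefore does not depend on $v$.

The first rule yields $12$ symbols of $W_v$ and the second yields the other $6$. Differences between items that share a mask involve only $W_v$. Taking $\Psi$ to consist of these differences, the masking principle gives secrecy. The rate is $\frac{18}{51}=\frac6{17}$.

\section{Achievability Proof for Arbitrary Alphabets}\label{sec:star}

We now prove that the rate $1/\Delta$ in Theorem~\ref{thm3} is achievable. As in \cite{MU1}, one server cancels interference for all of the others. The gain comes from using the same coefficients for all of its partners.

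\subsection{General Achievable Scheme}

Let $L=\mu$. Only servers $1,\dots,\mu+1$ send answers, and the index $n$ below ranges over $2,\dots,\mu+1$.
\begin{enumerate}
\item \emph{Common randomness:} The servers share independent uniform symbols $Z_u$, $u\in\cV$.

\item \emph{Queries:} The user draws independent uniform vectors $\bc_1(u,i)\in\F_q^\mu$. It sets $\bc_n=\bc_1$, except that $\bc_n(v,\theta)=\bc_1(v,\theta)+e_{n-1}$, where $e_j$ is the $j$th unit vector. Server $m$ receives the vectors $\bc_m(u,i)$ for its accessible policies.

\item \emph{Answers:} Let $X_m(u)=Z_u+\sum_i\langle\bc_m(u,i),W_{u,i}\rangle$, and define
\begin{align}
R_n(k)&=\sum_{u:\,u_1=v_1,\ u_n=k}X_1(u),\qquad k\in[K_2],\\
\Lambda_n(k)&=\sum_{u:\,u_n=v_n,\ u_1=k}X_n(u),\qquad k\in[K_1].
\end{align}
Server $n$ sends the $K_1$ symbols $\Lambda_n(k)$. The total $\sum_kR_n(k)$ does not depend on $n$, so server 1 conveys all $R_n(k)$ with $1+\mu(K_2-1)$ symbols.
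\end{enumerate}

\subsection{Decodability, Privacy, Secrecy, and the Achievable Rate}

The difference $\Lambda_n(v_1)-R_n(v_n)$ is symbol $n-1$ of $W_{v,\theta}$, so the user decodes. Each server sees independent uniform vectors, so privacy holds.

For secrecy, let $\Psi$ consist of these $\mu$ differences. The mask lies in $\ker\Psi$. Conversely, take $(r_n,l_n)_n$ with a common total $t=\sum_kr_n(k)$ and with $l_n(v_1)=r_n(v_n)$. The following values of $Z$ produce this mask.
\begin{itemize}
\item For each $n$ and $k\ne v_n$, place $r_n(k)$ at the policy obtained from $v$ by changing $v_n$ to $k$. Choose $Z_v$ so that these entries and $Z_v$ add up to $t$.
\item For each $n$ and $k\ne v_1$, place $l_n(k)$ at a policy with $u_1=k$ that agrees with $v$ at $n$ and at no other coordinate. This step arises only if $K_1\ge2$, and then such a policy exists.
\item Set all other entries to zero.
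\end{itemize}
The masking principle now applies. The download per decoded symbol is
\begin{align}
\frac{1+\mu(K_2-1)+\mu K_1}{\mu}=\Delta .
\end{align}

\section{Converse Proof}

Fix any scheme. Let $\cV_{-n}=\prod_{m\ne n}[K_m]$. For $k\in[K_n]$ and $\cT\subseteq\cV_{-n}$, let $\{k\}\times\cT$ be the set of policies with $u_n=k$ and $u_{-n}\in\cT$. Define
\begin{align}
f_{n,k}(\cT)=H\big(A_n\mid Q_n,S,W_{\cV\setminus(\{k\}\times\cT)}\big),
\end{align}
evaluated under any demand with $v_n=k$. By privacy, the choice of this demand does not matter.

We have $f_{n,k}(\emptyset)=0$, and for $t\notin\cT$,
\begin{align}
f_{n,k}(\cT\cup\{t\})-f_{n,k}(\cT)=I\big(A_n;W_{(k,t)}\mid Q_n,S,W_{\cV\setminus(\{k\}\times(\cT\cup\{t\}))}\big).
\end{align}
This increment is nonnegative. Since the messages are independent, it cannot increase when $\cT$ grows. Thus, $f_{n,k}$ is monotone and submodular.

Let $g_n(\cT)$ be the average of $f_{n,k}(\pi\cT)$ over $k$ and over all tuples $\pi$ of permutations of the other alphabets. Then $g_n$ is monotone, submodular and invariant under relabeling the values of any attribute. We write $g_n(t\mid\cT)=g_n(\cT\cup\{t\})-g_n(\cT)$. Let $a_n$ be the average of $H(A_n\mid Q_n)$ over $k$. Then
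\begin{align}
g_n(\cV_{-n})\le a_n,\qquad \sum_na_n\le D. \label{eq:total}
\end{align}

Given $v$ and a set of policies $\cM$, let $\cM^{(n)}=\{u_{-n}:u\in\cM,\ u_n=v_n\}$. The answer $A_n$ ignores inaccessible messages, and depends on $\omega$ only through $Q_n$. Therefore,
\begin{align}
H(A_n\mid\omega,S,W_{\cV\setminus\cM})=f_{n,v_n}(\cM^{(n)}). \label{eq:slice}
\end{align}
Given also a total order $\prec$ of the servers, let
\begin{align}
\cM_n=\{u\in\cM:u_m\ne v_m\text{ for all }m\succ n\}.
\end{align}
These are the policies of $\cM$ that no server after $n$ can access.

\begin{lemma}[Interference Bound]\label{lem1}
Let $v\in\cM\subseteq\cV$, and let $\ell$ be the last server in the order $\prec$. Then
\begin{align}
L\le\sum_{n\ne\ell}\Big[g_n(\cM^{(n)})-g_n(\cM_n^{(n)})\Big]+\frac1M\,g_\ell\big(v_{-\ell}\mid\cM^{(\ell)}\setminus\{v_{-\ell}\}\big). \label{eq:int}
\end{align}
If $M=1$ and all $K_n\ge2$, then for $\cM=\cV$ we also have
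\begin{align}
L\le\sum_{n\ne\ell}\Big[a_n-g_n(\cM_n^{(n)})\Big]. \label{eq:sec}
\end{align}
\end{lemma}

\begin{proof}
Consider the demand $(v,\theta)$ and put $Y=(\omega,S,W_{\cV\setminus\cM})$. By reliability and the chain rule,
\begin{align}
L=I(W_{v,\theta};A_\ell\mid Y)+\sum_{n\ne\ell}I(W_{v,\theta};A_n\mid A_{\succ n},Y). \label{eq:chain}
\end{align}
Let $n\ne\ell$. The set $\cM_n$ contains neither $v$ nor any policy accessible to a later server. Hence, $(A_{\succ n},W_{v,\theta},Y)$ is a function of $(\omega,S,W_{\cV\setminus\cM_n})$. Using \eqref{eq:slice},
\begin{align}
I(W_{v,\theta};A_n\mid A_{\succ n},Y)
&\le H(A_n\mid Y)-H(A_n\mid\omega,S,W_{\cV\setminus\cM_n}) \notag\\
&=f_{n,v_n}(\cM^{(n)})-f_{n,v_n}(\cM_n^{(n)}). \label{eq:term}
\end{align}
The first term of \eqref{eq:chain} equals $I(W_{v,\theta};A_\ell\mid Q_\ell,S,W_{\cV\setminus\cM})$. By privacy, the joint distribution of $Q_\ell$, $A_\ell$, $S$ and the messages is the same for all $\theta$. Since $W_{v,1},\dots,W_{v,M}$ are independent, the sum of this term over $\theta$ is at most
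\begin{align}
I(W_v;A_\ell\mid Q_\ell,S,W_{\cV\setminus\cM})=f_{\ell,v_\ell}(\cM^{(\ell)})-f_{\ell,v_\ell}(\cM^{(\ell)}\setminus\{v_{-\ell}\}).
\end{align}
Average \eqref{eq:chain} over $\theta$. Then apply the result to every relabeling of the pair $(v,\cM)$ and average again. This gives \eqref{eq:int}.

For \eqref{eq:sec}, choose $v'\ne v$ with $v'_\ell=v_\ell$. Under the demand $v'$, secrecy gives $I(W_v;Q_\ell,A_\ell)=0$. By privacy, this also holds under the demand $v$, and so $I(W_v;A_\ell\mid\omega)=0$. Now use \eqref{eq:chain} with $Y=\omega$. Its first term vanishes. The argument for \eqref{eq:term} bounds the $n$th summand by $H(A_n\mid Q_n)-f_{n,v_n}(\cM_n^{(n)})$. Averaging over relabelings completes the proof.
\end{proof}

We apply Lemma~\ref{lem1} to product sets. For an integer vector $x$ with $0\le x_m\le K_m$, define
\begin{align}
F_n(x)=g_n\Big(\prod_{m\ne n}[x_m]\Big).
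\end{align}
This is nondecreasing in $x$, is at most $a_n$, and vanishes if $x_m=0$ for some $m\ne n$.

Let $O_n(v)=\prod_{m\ne n}([K_m]\setminus\{v_m\})$. It represents the policies that only server $n$ can access. For $x\ge\one=(1,\dots,1)$, take a product set $\mathcal B\subseteq\cV_{-n}$ that contains $v_{-n}$ and has side lengths $x_m$. Define
\begin{align}
\eta_n(x)=g_n\big(v_{-n}\mid(\mathcal B\setminus\{v_{-n}\})\cup O_n(v)\big).
\end{align}
By invariance, this does not depend on $v$ or $\mathcal B$.

Apply \eqref{eq:int} to the set consisting of $v$ and the policies that agree with $v$ in exactly one coordinate. The $n$th term is then at most $\eta_n(\one)$. Also, $\eta_n(\one)\le F_n(\one)$ by submodularity. Hence,
\begin{align}
L\le\sum_n\eta_n(\one)\le\sum_nF_n(\one). \label{eq:base}
\end{align}

In the next lemma, $(x_{\prec n},y_{\succ n})$ is the vector that follows $x$ on the coordinates before $n$ and $y$ on those after $n$.

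\begin{lemma}[Staircase Lemma]\label{lem2}
Let $1\le x_m\le y_m\le K_m$ for all $m$. For any order with last server $\ell$,
\begin{align}
L\le\sum_{n}\Big[F_n(x_{\prec n},y_{\succ n})-F_n\big(x_{\prec n},(y-\one)_{\succ n}\big)\Big]+\frac{\eta_\ell(x)}{M}. \label{eq:stair}
\end{align}
Consequently, if $1\le x_m<K_m$ for all $m$, then for any order with first server $p$ and last server $\ell$,
\begin{align}
2L\le\sum_n\big[F_n(x+\one)-F_n(x)\big]+\frac{\eta_p(x)+\eta_\ell(x+\one)}{M}. \label{eq:double}
\end{align}
\end{lemma}

\begin{proof}
Take $v=\one$. For each server $i$, let
\begin{align}
\mathcal P_i=\big\{u:\ u_m\in[x_m]\text{ for }m\prec i,\quad u_i=1,\quad u_m\in[y_m]\setminus\{1\}\text{ for }m\succ i\big\}.
\end{align}
The last server that can access a policy of $\mathcal P_i$ is $i$. Let $\cM$ be the union of all $\mathcal P_i$ and of the policies accessible only to $\ell$. Note that $v\in\mathcal P_\ell$.

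Fix $n\ne\ell$. The policies of $\cM$ accessible to $n$ lie in the sets $\mathcal P_i$ with $i\succeq n$. Since $x\le y$,
\begin{align}
\cM^{(n)}\subseteq\prod_{m\prec n}[x_m]\times\prod_{m\succ n}[y_m],\qquad
\cM_n^{(n)}=\prod_{m\prec n}[x_m]\times\prod_{m\succ n}\big([y_m]\setminus\{1\}\big).
\end{align}
By monotonicity and invariance, the $n$th term of \eqref{eq:int} is at most the $n$th bracket of \eqref{eq:stair}. The bracket for $n=\ell$ is zero. Finally, $\cM^{(\ell)}=\prod_{m\ne\ell}[x_m]\cup O_\ell(v)$, so the last term of \eqref{eq:int} is $\eta_\ell(x)/M$. This proves \eqref{eq:stair}.

For \eqref{eq:double}, apply \eqref{eq:stair} to the given order with the pair $(x+\one,x+\one)$, and to the reversed order with the pair $(x,x+\one)$. In terms of the given order, the two brackets for server $n$ are
\begin{align}
F_n(x+\one)-F_n\big((x+\one)_{\prec n},x_{\succ n}\big)\quad\text{and}\quad F_n\big((x+\one)_{\prec n},x_{\succ n}\big)-F_n(x).
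\end{align}
Adding the two inequalities gives \eqref{eq:double}.
\end{proof}

\subsection{Converse Proof for Theorem~\ref{thm1}}\label{sec:conv1}

Here $M=1$, $N\ge3$ and all $K_n=K$. We abbreviate $F_n(j\one)$ and $\eta_n(j\one)$ to $F_n(j)$ and $\eta_n(j)$. The next lemma controls all of the error terms in \eqref{eq:double} together.

\begin{lemma}[Diagonal Lemma]\label{lem3}
For every server $n$, we have $K\sum_{j=1}^K\eta_n(j)\le a_n$.
\end{lemma}

\begin{proof}
Identify the alphabet with $\mathbb Z_K$. Split the $N-1\ge2$ coordinates other than $n$ into two nonempty sets. Let $P(s,t)\in\cV_{-n}$ equal $s$ on the first set and $t$ on the second. Say that $P(s,t)$ has level $j\in[K]$ if $t-s\equiv j-1 \pmod K$. Each level has $K$ points. List the $K^2$ points in order of increasing level.

Let $P=P(s,t)$ have level $j$. An earlier point that agrees with $P$ in some coordinate has the same $s$ or the same $t$, and hence has a smaller level. It therefore lies in the product set whose sides are $\{s,s+1,\dots,s+j-1\}$ on all coordinates. This set contains $P$ and has side length $j$. Every other earlier point differs from $P$ in all coordinates.

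Thus, the earlier points form a subset of the conditioning set in the definition of $\eta_n(j)$, taken with $v_{-n}=P$. By submodularity, adding $P$ increases $g_n$ by at least $\eta_n(j)$. Sum over the list and use \eqref{eq:total}.
\end{proof}

Average \eqref{eq:double} over the $N$ cyclic shifts of an order. Each server is first once and last once, so for $j=2,\dots,K$,
\begin{align}
2L\le\sum_n\big[F_n(j)-F_n(j-1)\big]+\frac1N\sum_n\big[\eta_n(j-1)+\eta_n(j)\big].
\end{align}
Summing over $j$ gives
\begin{align}
2(K-1)L&\le\sum_n\big[a_n-F_n(1)\big]+\frac1N\sum_n\Big[2\sum_{j=1}^K\eta_n(j)-\eta_n(1)\Big]\\
&\le\Big(1+\frac2{NK}\Big)D-\Big(1+\frac1N\Big)L, \label{eq:fin}
\end{align}
where \eqref{eq:fin} uses Lemma~\ref{lem3}, \eqref{eq:total} and \eqref{eq:base}. Therefore,
\begin{align}
\frac DL\ge\frac{2K-1+\frac1N}{1+\frac2{NK}}=2K-1-\frac{3K-2}{NK+2},
\end{align}
which completes the proof of Theorem~\ref{thm1}.

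\subsection{Converse Proof for Theorem~\ref{thm2}}\label{sec:conv2}

First let $N=2$. Then $g_n(\cT)$ depends only on $|\cT|$ and is concave in it. Its last and smallest increment is $\eta_n(\one)$. Applying \eqref{eq:sec} with server $n$ first gives
\begin{align}
L\le a_n-g_n([K-1])\le a_n-(K-1)\,\eta_n(\one),\qquad n=1,2 .
\end{align}
Adding the two inequalities and using \eqref{eq:base} yields $D\ge(K+1)L$.

Now let $N=3$ and $K=2$, so that each $\cV_{-n}$ is a square. Let $\phi_1$ be the average of $g_n$ over all servers and all vertices of their squares. Let $\phi_2$ be the average over all servers and all edges, where an edge is a pair of vertices that differ in one coordinate. By \eqref{eq:base}, $\phi_1\ge L/3$.

Apply \eqref{eq:int} with $v=111$, $\cM=\{122,112,111\}$ and the order $1\prec2\prec3$. The three terms are as follows.
\begin{itemize}
\item For server 1, the term is the value of a two-edge path minus that of its first vertex. By submodularity, it is at most the sum of two edge-minus-vertex differences.
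\item For server 2, the term is one edge-minus-vertex difference.
\item For server 3, the term is the value of one vertex.
\end{itemize}
Averaging over the six permutations of the servers gives
\begin{align}
L\le3(\phi_2-\phi_1)+\phi_1 . \label{eq:32a}
\end{align}
In \eqref{eq:sec}, the set $\cM_n^{(n)}$ is a vertex for the first server and an edge for the second. The same averaging gives
\begin{align}
L\le\tfrac23D-\phi_1-\phi_2 . \label{eq:32b}
\end{align}
By \eqref{eq:32a}, $\phi_2\ge(L+2\phi_1)/3\ge\frac59L$. Then \eqref{eq:32b} gives $\frac23D\ge\left(1+\frac13+\frac59\right)L$, that is, $D\ge\frac{17}6L$.

\subsection{Converse Proof for Theorem~\ref{thm3}}\label{sec:conv3}

We bound every term $\eta_n(x)$ by $D$. Let $\cJ=[\mu+1]$, and note that $K_n\ge K_2+1$ for $n\notin\cJ$. Let $x^0$ equal $1$ on $\cJ$ and $2$ elsewhere. Put
\begin{align}
\sigma=\sum_{n\in\cJ}F_n(\one),\qquad\tau=\sum_{n\notin\cJ}F_n(\one).
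\end{align}

\emph{Initial step.} For $i\in\cJ$, apply \eqref{eq:stair} with $x=y=x^0$. Order the servers so that $\cJ\setminus\{i\}$ comes first, then $i$, and then the rest. The subtracted term is $0$ for $n\in\cJ\setminus\{i\}$, and at least $F_n(\one)$ for every other $n$. Averaging over $i$ gives
\begin{align}
L\le\sum_nF_n(x^0)-\frac{\sigma}{\mu+1}-\tau+\frac DM . \label{eq:A}
\end{align}
Next, apply \eqref{eq:stair} with $x=y=\one$ and with $i$ last. Averaging over $i\in\cJ$ gives
\begin{align}
L\le\frac{\mu\,\sigma}{\mu+1}+\tau+\frac DM . \label{eq:B}
\end{align}
Adding $\frac1\mu$ times \eqref{eq:B} to \eqref{eq:A}, and using $\tau\ge0$, we obtain
\begin{align}
\Big(1+\frac1\mu\Big)\Big(L-\frac DM\Big)\le\sum_nF_n(x^0). \label{eq:init}
\end{align}

\emph{Raising all coordinates.} Starting from $x^0$, apply \eqref{eq:double} $K_1-1$ times. Each application increases $\sum_nF_n$ by at least $2(L-D/M)$. We reach the vector that equals $K_1$ on $\cJ$ and $K_1+1$ elsewhere.

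\emph{Raising all coordinates but the first.} Let $x'$ be obtained from the current vector $x$ by adding $1$ to every coordinate except the first. Apply \eqref{eq:stair} to the pair $(x',x')$, with server 1 first. Coordinate 1 never comes after another coordinate, so each subtracted term is at least $F_n(x)$. Hence,
\begin{align}
L-\frac DM\le\sum_n\big[F_n(x')-F_n(x)\big].
\end{align}
This step can be repeated $K_2-K_1$ times without exceeding any alphabet size.

Adding all of these inequalities to \eqref{eq:init} and using \eqref{eq:total}, we get
\begin{align}
\Big(1+\frac1\mu+2(K_1-1)+K_2-K_1\Big)\Big(L-\frac DM\Big)\le D .
\end{align}
The first factor equals $\Delta$, so $\frac LD\le\frac1\Delta+\frac1M$.

\subsection{Converse Proof for Theorem~\ref{thm4}}\label{sec:conv4}

Let $x^j=(1,j,\dots,j)$. For $2\le j\le K$, take $v=x^j$. Let $\cM$ consist of $v$ and the policies in $\{1\}\times[j]^{N-1}$ with at most one coordinate equal to $j$. Apply \eqref{eq:int} with the order $1\prec\dots\prec N$.

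For server 1, $\cM^{(1)}\subseteq[j]^{N-1}$ and $\cM_1^{(1)}=[j-1]^{N-1}$. For $n\ge2$, the set $\cM^{(n)}$ consists of $\{1\}\times[j-1]^{N-2}$ and the point $v_{-n}$, which is outside that product because $N\ge3$. The $n$th term is therefore $g_n\big(v_{-n}\mid\{1\}\times[j-1]^{N-2}\big)$. Thus, every term is at most $F_n(x^j)-F_n(x^{j-1})$, and
\begin{align}
L\le\sum_n\big[F_n(x^j)-F_n(x^{j-1})\big].
\end{align}
Summing over $j$ and adding \eqref{eq:base} gives $KL\le D$.

\section{Conclusions}

We showed that the DAPAC capacity converges to $\frac1{2K-1}$ as the number of attributes grows, and that a scheme with $N$ symbols per message achieves this rate for every $N\ge3$. The scheme is within a factor $1+\frac2{NK}$ of optimal. We found the exact capacities $C(2,K)=\frac1{K+1}$ and $C(3,2)=\frac6{17}$. The same converse method gives the asymptotic capacity $\frac1K$ of HetDAPAC, and the limiting capacity for arbitrary alphabets when each policy has many messages. For the other finite parameters of the original problem, the optimal value of $D/L$ is confined to an interval of length less than $3/N$, and its exact position in that interval remains open.

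\begin{thebibliography}{99}
\bibitem{SW} A.~Sahai and B.~Waters. Fuzzy identity-based encryption. In \emph{EUROCRYPT}, 2005.
\bibitem{Chase} M.~Chase. Multi-authority attribute based encryption. In \emph{TCC}, 2007.
\bibitem{JMM} A.~M. Jafarpisheh, M.~Mirmohseni, and M.~A. Maddah-Ali. Distributed attribute-based private access control. arXiv:2202.04696, 2022.
\bibitem{Chor} B.~Chor, O.~Goldreich, E.~Kushilevitz, and M.~Sudan. Private information retrieval. \emph{Journal of the ACM}, 45(6), 1998.
\bibitem{MU1} S.~Meel and S.~Ulukus. HetDAPAC: Distributed attribute-based private access control with heterogeneous attributes. In \emph{IEEE ISIT}, 2024. arXiv:2401.13653.
\bibitem{MU2} S.~Meel and S.~Ulukus. HetDAPAC: Leveraging attribute heterogeneity in distributed attribute-based private access control. arXiv:2511.11549, 2025.
\bibitem{SJ} H.~Sun and S.~A. Jafar. The capacity of private information retrieval. \emph{IEEE Trans. Inf. Theory}, 63(7), 2017.
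\bibitem{SJsym} H.~Sun and S.~A. Jafar. The capacity of symmetric private information retrieval. \emph{IEEE Trans. Inf. Theory}, 65(1), 2019.
\bibitem{SGT} B.~Sadeh, Y.~Gu, and I.~Tamo. Bounds on the capacity of private information retrieval over graphs. \emph{IEEE Trans. Inf. Forensics and Security}, 18, 2023.
\bibitem{MNU} S.~Meel, M.~Nomeir, and S.~Ulukus. Local private information retrieval for graph-based replicated systems. arXiv:2608.31150, 2026.
\bibitem{Zas} T.~Zaslavsky. Biased graphs. II. The three matroids. \emph{J. Combin. Theory Ser. B}, 51, 1991.
\bibitem{BU} K.~Banawan and S.~Ulukus. Multi-message private information retrieval: Capacity results and near-optimal schemes. arXiv:1702.01739, 2017.
\bibitem{MU3} S.~Meel and S.~Ulukus. The role of common randomness replication in symmetric PIR on graph-based replicated systems. arXiv:2602.16700, 2026.
\end{thebibliography}

\end{document}
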